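\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ImH}{\operatorname{Im}\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\Mod}{\widehat{\mathfrak{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}.}

\begin{document}

\title[Degenerate $\mathbb{Z}/2$-harmonic spinors]{The moduli space of degenerate $\mathbb{Z}/2$-harmonic spinors in dimension 3}
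\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahashi's finite dimensional model for the moduli space of $\mathbb{Z}/2$-harmonic spinors on a closed 3-manifold, and its later refinements, require the leading coefficient of the spinor to have no zero on the branching curve. We determine how far this hypothesis can be relaxed. Near a spinor with a smooth branching link, the moduli space injects over the space $\mathcal X$ of metrics into some $\mathcal X\times\mathbb R^d$ if and only if the leading coefficient has no zero of infinite order. We also prove that a generic metric carries no spinor satisfying this condition, and that every small change of the leading coefficient is realized by a small change of the metric.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Main theorem and its background}
Throughout, $M$ is a closed, connected, oriented 3-manifold with a fixed spin structure, and $\cX$ is its space of smooth metrics with the $C^\infty$ topology. We identify the spinor bundles of all metrics with $\mathcal S=M\times\HH$ as in \cite{BG}. Clifford multiplication acts on the left, so the Dirac operator $D_g$ commutes with right multiplication by quaternions.

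\begin{definition}
The space $\Mod$ consists of the data $x=(g,\Sigma,\mathcal I,\psi)$, up to isomorphism of $\mathcal I$, where
\begin{itemize}
\item $g\in\cX$, and $\Sigma\subset M$ is a nonempty smooth link;
\item $\mathcal I$ is a Euclidean real line bundle on $M\setminus\Sigma$ with monodromy $-1$ around every meridian;
\item $\psi\in L^2_1(M\setminus\Sigma;\mathcal S\otimes\mathcal I)$ is a nonzero solution of $D_g\psi=0$.
\end{itemize}
We write $\pi(x)=g$.
\end{definition}

Fix $x_0\in\Mod$. Let $(t,z)$ be Fermi coordinates on a tube around $\Sigma_0$, put $r=|z|$, and let $\chi(r)$ be a cut-off function supported in the tube and equal to $1$ near $\Sigma_0$. The links near $\Sigma_0$ are graphs $z=\zeta(t)$. After pulling back by $\Phi_\zeta(t,z)=(t,z+\chi(r)\zeta(t))$, the points near $x_0$ become triples
\begin{equation}\label{chart}
(g,\zeta,\psi)\in\cX\times C^\infty(\Sigma_0;\C)\times L^2_1(M\setminus\Sigma_0;\mathcal S\otimes\mathcal I_0).
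\end{equation}
This defines the topology of $\Mod$, which is second countable.

In the Fermi coordinates of its own link, a solution has the form
\[
\psi=z^{1/2}a(t)+O(r^{3/2})
\]
with $a$ smooth and $\HH$-valued (Lemma \ref{expansion}). We call $a$ the {\bf leading coefficient}. The point $x$ is {\bf nondegenerate} if $a$ has no zero. A {\bf flat zero} is a point of $\Sigma$ at which $a$ and all its derivatives vanish.

\begin{definition}
A {\bf finite dimensional reduction} at $x_0$ is a continuous map $F:\cN\to\R^d$, defined on a neighborhood $\cN\subset\Mod$ of $x_0$, such that $(\pi,F):\cN\to\cX\times\R^d$ is injective.
\end{definition}

Any Kuranishi chart over $\cX$ provides such a reduction. Takahashi \cite[Theorem 1.5]{Tak} constructed a chart at nondegenerate points. Our main theorem gives the exact condition for a reduction to exist.

\begin{theorem}\label{main}
A point $x_0\in\Mod$ has a finite dimensional reduction if and only if its leading coefficient has no flat zero. More precisely:

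\noindent{\bf a.} Suppose there is no flat zero. Then there is a linear map $F(\zeta,\psi)\in\R^d$ with the following property. For every $\alpha\in(0,1)$ there are a neighborhood $\cN$ of $x_0$ and a constant $C$ such that
\begin{equation}\label{holder}
\|\zeta-\zeta'\|_{H^2}+\|\psi-\psi'\|_{L^2_1}\le C\big(\|g-g'\|_{C^1}+|F(x)-F(x')|\big)^\alpha
\end{equation}
for all $x,x'\in\cN$. The map $(\pi,F)$ is a homeomorphism from the closure $\overline{\cN}$ of $\cN$ in $\cX\times C^1\times L^2_1$ onto the zero set of a smooth function $f:\cX\times\R^d\to\R$.

\noindent{\bf b.} Suppose there is a flat zero. Then for every neighborhood $\cN$ of $x_0$, every $d$ and every continuous $F:\cN\to\R^d$, there are distinct $x,x'\in\cN$ with the same metric and with $F(x)=F(x')$.
\end{theorem}

Part {\bf b} also rules out a Kuranishi chart at $x_0$ for any coarser topology, and for any larger moduli space, such as one that allows singular branching sets. Part {\bf a} is strong enough for the usual application of Kuranishi charts.

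\begin{theorem}\label{generic}
The metrics $\pi(x)$, where $x$ ranges over the points of $\Mod$ without flat zeros, form a meagre subset of $\cX$.
\end{theorem}

The proof of part {\bf b} relies on the following theorem, which has no nondegeneracy hypothesis.

\begin{theorem}\label{flex}
Let $x_0\in\Mod$ have leading coefficient $a_0$, and let $\cN$ be a neighborhood of $x_0$. There is a $C^\infty$-neighborhood $\mathcal U$ of $a_0$ with the following property. For every smooth family $a_y\in\mathcal U$, parametrized by a compact manifold $K$, there is a smooth family $x_y\in\cN$ with link $\Sigma_0$ and leading coefficient $a_y$, whose metrics agree with $g_0$ to infinite order along $\Sigma_0$. In particular, the nondegenerate points are dense in $\Mod$.
\end{theorem}

Both cases of Theorem \ref{main} contain degenerate points. A smooth plane quartic $X_0$ with an ordinary flex has a holomorphic 1-form $\omega$ with divisor $3p+q$. For a product metric on $S^1\times X_0$, the spinor $\sqrt\omega$ is harmonic and branches along $S^1\times\{p,q\}$. Its leading coefficient vanishes identically on $S^1\times\{p\}$. Theorem \ref{flex} then gives nearby solutions with zeros of any finite order.

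These results have limits. At a degenerate point the content of part {\bf a} is the estimate \eqref{holder}. The function $f$ is only a function with the required zero set, and we claim neither that $\pi$ is Fredholm nor that $\overline{\cN}$ is a neighborhood in the $C^1$ topology. Theorem \ref{generic} says nothing about spinors with flat zeros. We do not study singular branching sets.

$\mathbb Z/2$-harmonic spinors arise as limits in gauge theory \cite{Tau1,HW}. Takahashi's chart is for a nondegenerate spinor branched along a $C^2$ knot, with the metric varied away from the knot. Parker \cite{Pa} allowed general perturbations by using the Nash--Moser theorem. He, Parker and Walpuski \cite{HPW} proved that the nondegenerate solutions form a Fr\'echet manifold with a Fredholm projection to the space of Dirac bundles, and also treated dimension four. For 1-forms the corresponding theory is due to Donaldson \cite{Do}, and Sun \cite{Su} has recovered it from the Banach implicit function theorem. Li, Parise and Zhang \cite{LPZ} showed that the branching set is smooth near every point of frequency $\frac12$.

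All these deformation theorems assume nondegeneracy, and \cite[Section 1]{HPW} asks what happens when the spinor vanishes to higher order at some points of $\Sigma$. Theorem \ref{main} answers this question as far as finite dimensional models are concerned. The closest result to Theorem \ref{flex} is that of He and Salm \cite{HS}, who perturb a class of degenerate $\mathbb Z/2$-harmonic 1-forms to nondegenerate ones by changing the metric; see also \cite{CHY}.

\subsection{Outline of the proof}
Section 2 contains the linear theory for a fixed link. It follows \cite{Tak} and the residue formalism of Bera and Walpuski \cite{BW}.

As Takahashi observed, a normal displacement $\eta$ of the link is governed by an operator $\mathcal T_a\eta=\Pi(\eta a)$ on $\Sigma$, where $\Pi$ is a Hardy projection. This operator is not elliptic at the zeros of $a$. In Section 3 we show that it nevertheless controls $\eta a$ in $L^2$, up to a smoothing term and with no lower bound on $|a|$. An elementary form of Malgrange's division theorem then controls $\eta$ in a negative Sobolev norm. In Section 5 we deduce part {\bf a} by interpolation, and Theorem \ref{generic} by Yomdin's quantitative Sard theorem \cite{Yo}.

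Section 4 proves Theorem \ref{flex}. We describe spinors by divergence-free frames, as in \cite{Sa}, and vary the metric locally, in the spirit of Corvino's gluing method \cite{Co}.

In Section 6 we prove part {\bf b}. Near a flat zero, $a$ can run through topologically complicated families of loops in $\HH\setminus\{0\}$. As in Atiyah's proof of Bott periodicity \cite{At}, the operators $\mathcal T_a$ then have a nontrivial index bundle. Its Stiefel--Whitney classes obstruct a reduction by Wu's classical argument \cite{Wu}.

\section{Basic setting and results}
We write $\|\cdot\|$ for the $L^2$ norm. The function $r$ is extended to a smooth positive function on $M\setminus\Sigma$. The constants in this section are uniform as $x$ runs through a convergent sequence in $\Mod$.

\subsection{The Dirac operator near $\Sigma$}
Since sections are antiperiodic around $\Sigma$, Hardy's inequality holds and compactly supported sections are dense in $L^2_1$. Together with the Weitzenb\"ock formula this gives (see \cite[Section 2]{Tak})
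\begin{equation}\label{basic}
\|\phi/r\|+\|\phi\|_{L^2_1}\le C(\|D\phi\|+\|\phi\|),\qquad \phi\in L^2_1 .
\end{equation}

Take Fermi coordinates with $t$ an arclength parameter and $z=z_1+\qi z_2=re^{\qi\theta}\in\C\subset\HH$. Use a frame that is parallel along normal geodesics. By the Gauss lemma, the difference between a frame vector and the corresponding coordinate vector annihilates $r^2$. So, for a suitable orientation of $\Sigma$,
\begin{equation}\label{normal}
D=D_0+R,\qquad D_0=\qi\partial_t+2\qj\partial_{\bar z},\qquad R=M_1\partial_t+M_2\partial_\theta+M_3 .
\end{equation}
Here $2\partial_{\bar z}=\partial_{z_1}+\qi\partial_{z_2}$, the $M_i$ are smooth real matrices, and $M_1=O(r)$. Coefficients such as $a(t)$ are periodic or antiperiodic, depending on the spin structure and on $\mathcal I$. We regard both kinds as functions on the double cover of each component.

A \emph{term of degree $i+\frac12$} is a finite sum of expressions $z^\alpha\bar z^\beta c(t)$, where $\alpha,\beta\ge0$ lie in $\frac12\mathbb Z$, $\alpha+\beta=i+\frac12$, and $c$ is smooth and $\HH$-valued.

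\begin{lemma}\label{expansion}
If $x\in\Mod$, then $\psi$ has an asymptotic expansion $\sum_{i\ge0}\psi^{(i)}$ in terms of degree $i+\frac12$, with $\psi^{(0)}=z^{1/2}a$. The expansion can be differentiated termwise and depends continuously on $x$. The spinor does not vanish to infinite order at any point of $\Sigma$.

Conversely, for each smooth $b$ there is a formal solution of this form starting with $z^{1/2}b$, whose coefficients are linear differential expressions in $b$.
\end{lemma}

\begin{proof}
The equation reads $2\partial_{\bar z}\psi=\qj(\qi\partial_t+R)\psi$. The right side takes a term to a series of terms of the same or higher degree. Every term is $\partial_{\bar z}$ of a term of the next degree. This gives the formal solutions.

If a vector field $V$ is tangent to $\Sigma$, then $[D,\nabla_V]$ is a first order operator with smooth coefficients. Difference quotients and \eqref{basic} show inductively that $\nabla_{V_1}\cdots\nabla_{V_j}\psi\in L^2_1$. Hence $\psi\in rH_b$, where $H_b$ consists of the sections that stay in $L^2$ under all products of $\partial_t$, $r\partial_r$ and $\partial_\theta$.

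On the angular mode $e^{\qi\mu\theta}$, $\mu\in\mathbb Z+\frac12$, the operator $2\bar z\partial_{\bar z}$ is $r\partial_r-\mu$. By Hardy's inequality, if $v$ and $\partial_{\bar z}v$ lie in $r^jH_b$ for an integer $j\ge1$, then $v\in z^{j-1/2}c(t)+r^{j+1}H_b$. Induction on $j$ gives the expansion. The bounds are uniform, so continuity follows from the Arzel\`a--Ascoli theorem.

Finally, Taubes' frequency estimate shows that $\int_{B_s(p)}|\psi|^2$ is bounded below by a power of $s$ as $s\to0$; see \cite[Lemmas 3.1--3.3]{Tau2} or \cite[Section 2]{LPZ}.
\end{proof}

\subsection{Residues}
The operator $A=\qk\partial_t$ is self-adjoint and anticommutes with $\qj$. Let $\Pi$ be the projection onto its negative eigenspaces. For $w=w(t,r)$ we have
\[
D_0(z^{-1/2}w)=z^{-1/2}\qj(\partial_r+A)w .
\]
Define $\sE c=\chi(r)z^{-1/2}e^{-r|A|}c$. Since $(\partial_r+A)e^{-r|A|}=-2|A|e^{-r|A|}\Pi$, Parseval's identity and \eqref{normal} give
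\begin{equation}\label{ext}
\|\sE c\|+\|r\nabla\sE c\|\le C\|c\|_{H^{-1/2}},\qquad
\|D\sE c\|\le C(\|\Pi c\|_{H^{1/2}}+\|c\|_{H^{-1/2}}).
\end{equation}
Let $u=\sE c+\phi$ and $u'=\sE c'+\phi'$, with $c,c'\in H^{1/2}$ and $\phi,\phi'\in L^2_1$. Stokes' theorem and density give
\begin{equation}\label{green}
\int_M\langle Du,u'\rangle-\langle u,Du'\rangle=-2\pi\int_\Sigma\langle\qj c,c'\rangle .
\end{equation}

\begin{lemma}\label{residue}
For $u=\sE c+\phi$ as above,
\begin{gather}
\|\Pi c\|_{H^{1/2}}+\|c\|_{H^{-1/2}}+\|\phi\|_{L^2_1}\le C(\|Du\|+\|u\|),\label{res1}\\
\int_{r<\delta}|u|^2\le C\delta\,(\|c\|+\|Du\|+\|u\|)^2 .\label{res2}
\end{gather}
\end{lemma}

\begin{proof}
Put $u'=\sE c'$ in \eqref{green} and use \eqref{ext}. Taking $\Pi c'=0$ bounds $\Pi c$, and taking arbitrary $c'$ bounds $c$. Then \eqref{ext} and \eqref{basic} bound $\phi$. For \eqref{res2}, integrate $|\sE c|^2$ directly and apply Hardy's inequality to $\phi$.
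\end{proof}

\begin{lemma}\label{aps}
The operator $\mathbf D:\Pi H^{1/2}\oplus L^2_1\to L^2$, $(c,\phi)\mapsto D(\sE c+\phi)$, is Fredholm.
\end{lemma}

\begin{proof}
The map $(c,\phi)\mapsto\sE c+\phi\in L^2$ is compact. So \eqref{res1} shows that $\mathbf D$ has closed range and finite dimensional kernel.

Let $v\in L^2$ be orthogonal to the range. Then $Dv=0$ off $\Sigma$, and rescaled interior estimates give $\|r\nabla v\|\le C\|v\|$. Hence $\|D_0(\chi v)\|\le C\|v\|$. Write $\chi v=z^{-1/2}w(t,r)+v'$, where $v'$ has no mode $e^{-\qi\theta/2}$. The operator $D_0$ preserves each pair of angular modes $\{\mu,-\mu-1\}$, and therefore this splitting.

Truncate $v'$ to finitely many such pairs and finitely many frequencies in $t$. Each mode then satisfies $(\partial_r-\mu/r)v'_\mu\in L^2$, with $\mu\ge\frac12$ or $\mu\le-\frac32$. By Hardy's inequality the truncation lies in $L^2_1$, where $\|\nabla\cdot\|=\|D_0\cdot\|$ for the Euclidean metric. Thus $\|v'\|_{L^2_1}\le C\|v\|$.

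Let $w_\lambda$ be the component of $w$ in the $\lambda$-eigenspace of $A$. Integrating by parts against $\sE c$ with $c=\Pi c$, as in \eqref{green}, shows that $w_\lambda(0)=0$ for $\lambda>0$. So for every $\lambda$,
\[
\int|(\partial_r+\lambda)w_\lambda|^2dr=\int(|\partial_rw_\lambda|^2+\lambda^2|w_\lambda|^2)dr-\lambda|w_\lambda(0)|^2\ge\int|\partial_rw_\lambda|^2dr .
\]
It follows that $\int_{r<\delta}|v|^2\le C\delta\|v\|^2$. With interior estimates, this makes the unit ball of the cokernel compact.
\end{proof}

\section{The Fredholm property and its replacement}
\subsection{Linearization}
In the chart \eqref{chart}, let $\cF(g,\zeta,\psi)$ be the pull-back of $D_g$ by $\Phi_\zeta$, applied to $\psi$. For smooth $g$ this is a smooth map $C^1\times L^2_1\to L^2$, linear in $\psi$. Write $d\cF_x$ for its derivative in $(\zeta,\psi)$.

Let $x\in\Mod$. A smooth variation $\dot\zeta$ moves $\Phi_\zeta$ along a vector field $\xi$. Away from $\Sigma$, the pull-back of a harmonic spinor is harmonic for the pulled-back operator. Differentiating this statement and using Lemma \ref{expansion} gives
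\begin{equation}\label{lin}
d\cF_x(\dot\zeta,\phi)=Du,\qquad u=\phi-\xi\psi=\sE(\eta a)+\phi',\qquad\phi'\in L^2_1 .
\end{equation}
Here $\xi\psi$ is the derivative of $\psi$ along $\xi$, and $-2\eta\in C^\infty(\Sigma;\C)$ is the normal component of $\xi|_\Sigma$. As $x\to x_0$, each Sobolev norm of $\eta$ is uniformly equivalent to that of $\dot\zeta$. We set
\[
\mathcal T_a\eta=\Pi(\eta a).
\]
Up to a change of notation, this corresponds to the operator of \cite[Section 6]{Tak}.

\subsection{Two estimates on $\Sigma$}
\begin{lemma}\label{isotropy}
For every $N$ and every $\C$-valued $\eta$,
\[
\|\eta a\|^2\le2\|\mathcal T_a\eta\|^2+C\|\eta\|^2_{H^{-N}},
\]
where $C$ depends only on $N$ and on upper bounds for finitely many derivatives of $a$.
\end{lemma}

\begin{proof}
Let $H=\operatorname{sign}A$, and let $\Pi_0$ be the projection onto $\ker A$. Then
\[
\|c\|^2=2\|\Pi c\|^2+\int\langle Hc,c\rangle+\|\Pi_0c\|^2 .
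\]
The operator $H$ is $\qk$ times the real Hilbert transform. So $\eta\mapsto H(\eta a)-(H\eta)a$ has a smooth kernel, built from the difference quotient of $a$. Since $H\eta$ takes values in $\qk\C$, which is orthogonal to $\C$, we have pointwise
\[
\langle(H\eta)a,\eta a\rangle=|a|^2\langle H\eta,\eta\rangle=0 .
\]
Thus, for $c=\eta a$, the last two terms are quadratic forms in $\eta$ with smooth kernels.
\end{proof}

\begin{lemma}\label{division}
Suppose all zeros of $a_0$ have order at most $m$, and put $N=m+1$. Uniformly for $a$ near $a_0$ in $C^{m}$,
\[
\|\eta\|_{H^{-N}}\le C(\|\eta a\|+\|\eta\|_{H^{-N-1}}).
\]
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many closed intervals $I$, on each of which some real component $h$ of $a$ satisfies $|h^{(j)}|\ge c>0$ for some $j\le m$. We claim that there are $t_1,\dots,t_j\in I$ with $|h(t)|\ge c'\prod|t-t_i|$ on $I$. If $j\ge1$, let $t_1$ minimize $|h|$. Then
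\[
|h(t)|\ge\tfrac12|t-t_1||h_1(t)|,\qquad h_1(t)=\int_0^1h'(t_1+s(t-t_1))\,ds ,
\]
and $|h_1^{(j-1)}|\ge c/j$. The claim follows by induction.

By Hermite interpolation, a test function $\varphi\in H^N\subset C^m$ can be written on $I$ as $P+\varphi_1\prod(t-t_i)$ with $\deg P<j$. The coefficients of $P$ and $\sup|\varphi_1|$ are at most $C\|\varphi\|_{C^m}$. If $\beta$ belongs to a partition of unity for the cover, we obtain
\[
\Big|\int\beta\eta\varphi\Big|\le C\|\varphi\|_{H^N}\Big(\|\eta a\|+\sum_{i<m}\Big|\int\beta\eta\,t^i\Big|\Big).
\]
The last sum is at most $C\|\eta\|_{H^{-N-1}}$.
\end{proof}

\subsection{A uniform estimate for the linearization}
\begin{pro}\label{uniform}
Suppose $x_0$ has no flat zero. There are an integer $N$, a linear map $F(\zeta,\psi)\in\R^d$ that is continuous on $L^2\times L^2$, and a neighborhood $\cN$ of $x_0$, such that for $x\in\cN$ and $v=(\dot\zeta,\phi)\in H^2\times L^2_1$,
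\begin{align}
\|\dot\zeta\|_{H^{-N}}&\le C(\|d\cF_xv\|+|F(v)|),\label{u1}\\
\|\phi\|_{L^2_1}&\le C(\|d\cF_xv\|+|F(v)|+\|\dot\zeta\|_{H^2}).\label{u2}
\end{align}
\end{pro}

\begin{proof}
By compactness the zeros of $a_0$ have bounded order. Take $N$ from Lemma \ref{division}. Fix a ball $U$ outside the tube and an orthonormal basis of the $L^2$ spinors on $U$. Let $F_n(v)$ consist of the Fourier coefficients of $\dot\zeta$ of frequency at most $n$ and the first $n$ components of $\phi|_U$. By density we may assume that $\dot\zeta$ is smooth. We claim that for some $n$ and $\cN$,
\begin{equation}\label{claim}
\|u\|+\|\dot\zeta\|_{H^{-N}}\le C(\|Du\|+|F_n(v)|),
\end{equation}
with $u$ as in \eqref{lin}.

If not, there are $x_n\to x_0$ and $v_n$ for which the left side is $1$, while $\|Du_n\|+|F_n(v_n)|\to0$. By \eqref{res1} and Lemma \ref{isotropy}, $\|\eta_na_n\|$ is bounded. By \eqref{res2} and interior estimates, a subsequence of $u_n$ converges in $L^2$ to a harmonic spinor on $M\setminus\Sigma_0$. The limit vanishes on $U$, so it is zero by unique continuation.

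Now \eqref{res1} gives $\|\mathcal T_{a_n}\eta_n\|\to0$. Also $\dot\zeta_n\to0$ in $H^{-N-1}$, because it is bounded in $H^{-N}$ and each Fourier coefficient tends to zero. Lemma \ref{isotropy} gives $\|\eta_na_n\|\to0$, and Lemma \ref{division} gives $\|\dot\zeta_n\|_{H^{-N}}\to0$. This contradiction proves \eqref{claim}, and hence \eqref{u1}.

Finally, $\|\phi\|\le\|u\|+C\|\dot\zeta\|_{C^0}$ and $\|D\phi\|\le\|d\cF_xv\|+C\|\dot\zeta\|_{C^1}$. So \eqref{u2} follows from \eqref{basic} and \eqref{claim}.
\end{proof}

\subsection{An index bundle}\label{loops}
Let $I\subset\Sigma$ be an interval. Let $\tau:I\to[0,2\pi]$ be smooth, equal to $0$ near the first end and to $2\pi$ near the second. Let $S^2\subset\ImH$ be the unit sphere. For $y\in K=(S^2)^n$ define
\[
h_y(t)=\prod_{j=1}^ne^{y_j\tau(t)/2}e^{-\qi\tau(t)/2}\quad\text{on }I,\qquad h_y=1\quad\text{off }I .
\]
Let $\varpi_j\in H^2(K;\mathbb Z/2)$ be the generator coming from the $j$-th sphere.

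\begin{lemma}\label{index}
If $a_*$ has no zero, the operators $\mathcal T_{h_ya_*}:H^{1/2}(\Sigma;\C)\to\Pi H^{1/2}$ are Fredholm. Their index bundle over $K$ has total Stiefel--Whitney class $\prod_j(1+\varpi_j)$.
\end{lemma}

\begin{proof}
Identify $\HH$ with $\C^2$ by using left multiplication by $\qk$ as the complex structure. Then $\Pi$ is the projection onto positive frequencies, and right multiplication $R_a$ is a complex linear symbol. Let $T_a=\Pi R_a\Pi$ be its Toeplitz operator.

Modulo compact operators, $\mathcal T_a$ is the composition of $\eta\mapsto\Pi\eta$ and $T_a$. The first map is onto and its kernel consists of the locally constant functions, because $\operatorname{span}_\R(1,\qi)$ is a real form of $\C^2$. The second is Fredholm when $a$ has no zero. Toeplitz operators multiply modulo compact operators, so their index bundles add. It suffices to treat one factor of $h_y$.

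For $y\in S^2$, let $p_y$ be the orthogonal projection onto the complex line $\ell_y=\{w:wy=\qk w\}$. Then
\[
R_{e^{y\tau/2}}=e^{-\qk\tau/2}\big(e^{\qk\tau}p_y+1-p_y\big).
\]
So the symbol of one factor is a fixed loop times $e^{\qk\tau}p_y+1-p_y$. After a homotopy making $\tau$ linear, the Toeplitz operator of the latter is the shift on $\ell_y$ and the identity on $\ell_y^\perp$. It is injective with cokernel $\ell_y$. Since $y\mapsto\ell_y$ identifies $S^2$ with $\C P^1$, these lines form the Hopf bundle, whose class $w_2$ is nonzero. Finally, $(1+\varpi_j)^{-1}=1+\varpi_j$.
\end{proof}

\section{Variation of the metric}
For a symmetric tensor $\gamma$, put $\dot D_\gamma=\frac{d}{ds}D_{g+s\gamma}|_{s=0}$ and
\[
\fL_\psi(\gamma,\phi)=D\phi+\dot D_\gamma\psi .
\]
Right multiplication by $q\in\ImH$ is skew and commutes with $D_g$. Hence
\begin{equation}\label{kramers}
\int\langle D_g\psi,\psi q\rangle\,\mathrm{vol}_g=0\qquad\text{for all }\psi\in L^2_1,\ q\in\ImH .
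\end{equation}
We first show that this is the only constraint on variations of the metric.

\subsection{Frames and rigid points}
Let $(\qq_1,\qq_2,\qq_3)=(\qi,\qj,-\qk)$. Where $\psi\ne0$, the forms
\[
\vartheta_i(X)=|\psi|^{-1}\langle X\cdot\psi,\psi\qq_i\rangle
\]
are an orthonormal coframe for $|\psi|^2g$. Let $\omega_1=\vartheta_2\wedge\vartheta_3$, and define $\omega_2,\omega_3$ cyclically. Put $\mathcal H=\sum\vartheta_i\wedge d\vartheta_i$. There are nonzero universal constants $c_0,c_1$ with
\begin{equation}\label{frames}
\langle D\psi,\psi\rangle\,\mathrm{vol}=c_0\mathcal H,\qquad\langle D\psi,\psi\qq_i\rangle\,\mathrm{vol}=c_1\,d\omega_i .
\end{equation}
Indeed, both sides are conformally invariant. For the metric $|\psi|^2g$ the rescaled spinor is constant in the frame, and \eqref{frames} is the local formula for the Dirac operator. A triple of 2-forms near $(\omega_i)$ determines a coframe. Once the volume form is fixed, it also determines a metric and a spinor near $(g,\psi)$. So every compactly supported variation $\dot\omega$ comes from a compactly supported pair $(\gamma,\phi)$.

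Write $d\vartheta_i=\sum_jS_{ij}\omega_j$, and let $e_i$ be the frame dual to $\vartheta_i$. For a function $f$ define
\[
\sigma_j(f)=\sum_i\Big(2fS_{ij}+\sum_l\epsilon_{lij}\,e_lf\Big)\vartheta_i .
\]
If $\dot\vartheta_i=\sum h_{ij}\vartheta_j$, then $\dot\omega_i=(\operatorname{tr}h)\omega_i-\sum h_{ji}\omega_j$. When $\psi$ is harmonic, $\operatorname{tr}S=0$, and integration by parts gives
\begin{equation}\label{adjoint}
\int f\dot{\mathcal H}=\int\sum_i\dot\vartheta_i\wedge(2f\,d\vartheta_i+df\wedge\vartheta_i)=-\int\sum_j\dot\omega_j\wedge\sigma_j(f).
\end{equation}

Call a point {\bf rigid} if $\psi\neq0$ there and, for some $l$, the linear map taking the $(l+2)$-jet of $f$ to the $l$-jet of $(d\sigma_j(f))_{j=1}^3$ is injective there. This is an open condition on a finite jet of $(g,\psi)$. It is unchanged by rescaling, and by multiplying $\psi$ on the right by a nonzero constant. A \emph{polynomial model} is a nonzero solution of $D_0P=0$ on $\R\times(\C\setminus\{0\})$ that is a finite sum of terms with polynomial coefficients in $t$.

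\begin{lemma}\label{rigid}
Every $x\in\Mod$ has rigid points. The rigid points of a polynomial model are dense.
\end{lemma}

\begin{proof}
\step{1} We show that every point is rigid for $\psi=z^{k-1/2}$, $k\ge1$. Put $\varrho=|\psi|$ and $w=w_1+\qi w_2=z^{2k}/2k$. Then
\[
\vartheta_1=\varrho\,dt,\qquad\vartheta_2+\qi\vartheta_3=dw/\varrho,\qquad\varrho^2=c|w|^\kappa,\qquad\kappa=1-\tfrac1{2k}.
\]
Using subscripts for derivatives in $w_1,w_2,t$, the only nonzero entries of $S$ are $S_{12}=S_{21}=\varrho_2$ and $S_{13}=S_{31}=-\varrho_1$. With $f=\varrho^2\varphi$ and $u=\varrho^4\varphi$ we find
\[
\sigma_1=\varrho^2(\varphi_1dw_2-\varphi_2dw_1),\quad\sigma_2=u_2dt-\varphi_tdw_2,\quad\sigma_3=-u_1dt+\varphi_tdw_1 .
\]
So the equations $d\sigma_j=0$ are
\begin{equation}\label{static}
\nabla_w\varphi_t=0,\qquad\nabla_w^2u=-\varphi_{tt}\,\mathrm{Id},\qquad\operatorname{div}_w(\varrho^2\nabla_w\varphi)=0 .
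\end{equation}

Consider a formal power series solution. By the first equation $\varphi_t$ depends only on $t$. The second then gives $\varphi_t\nabla_w^2\varrho^4=-\varphi_{ttt}\,\mathrm{Id}$. As $\kappa\ne0,1$, the Hessian of $|w|^{2\kappa}$ is not scalar, so $\varphi_t=0$. Hence $u=b_0+\operatorname{Re}(b_1w)$ for constants $b_0,b_1$. The third equation becomes
\[
2\kappa^2b_0+\kappa(2\kappa-3)\operatorname{Re}(b_1w)=0,
\]
so $f=0$.

The system \eqref{static} expresses all second derivatives of $f$ through its 1-jet. So a jet solving the system to order $l$ is determined by its 1-jet. The spaces of 1-jets that occur decrease with $l$, and an element of their intersection gives a formal solution. They are therefore zero for large $l$.

\step{2} For a solution in $\Mod$, or a polynomial model, take the first term in the expansion that is not identically zero. It exists by Lemma \ref{expansion}. It is annihilated by $\partial_{\bar z}$, so it equals $z^{k-1/2}c(t)$. At a point with $c(t_0)\ne0$, the rescalings of the solution converge smoothly off the axis to $z^{k-1/2}c(t_0)$. By Step 1 there are rigid points near $t_0$.

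A polynomial model $P$ is analytic. By unique continuation its zero set contains no hypersurface, so $\{P\ne0\}$ is connected. For fixed $l$, rigidity is the nonvanishing of an analytic function on this set. This gives density.
\end{proof}

\begin{lemma}\label{cokernel}
Let $\psi$ be harmonic on a connected open set $\Omega$ that contains a rigid point. If a distribution $v$ on $\Omega$ annihilates $\fL_\psi(\gamma,\phi)$ for all smooth $\gamma,\phi$ with compact support in $\Omega$, then $v=\psi q$ for a constant $q\in\ImH$.
\end{lemma}

\begin{proof}
Taking $\gamma=0$ shows that $v$ is smooth and harmonic. On a ball of rigid points write $v=\psi(f_0+\sum f_i\qq_i)$. By \eqref{frames},
\[
\int c_0f_0\dot{\mathcal H}+c_1\sum f_i\,d\dot\omega_i=0
\]
for all $\dot\omega$ supported in the ball. Taking $\dot\omega$ exact and using \eqref{adjoint} gives $d\sigma_j(f_0)=0$, so $f_0=0$. Then the $f_i$ are constant. Unique continuation finishes the proof.
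\end{proof}

\subsection{Proof of Theorem \ref{flex}}
We suppress $y$ until the last step. A quantity is called \emph{small} if any prescribed finite set of its seminorms can be made as small as we wish by shrinking $\mathcal U$. For a spinor $e$ on $M\setminus\Sigma$, put
\[
\|e\|_\nu=\sup_p\,r(p)^{-\nu}\|e\|_{H^2(B_p)} .
\]
Here $B_p$ is the ball of radius $r(p)/100$ about $p$, rescaled to unit size. Let $\mathcal H_\nu$ be the corresponding Banach space.

\step{1} \emph{An approximate solution.} Take the formal solution $\sum\psi^{(i)}$ of Lemma \ref{expansion} for $b=a_y-a_0$, and set
\[
\tilde\psi=\psi_0+\sum_{i\le i_0}\chi(r)\psi^{(i)}+\sum_{i>i_0}\chi(r/\epsilon_i)\psi^{(i)},\qquad e_0=D\tilde\psi .
\]
We choose $i_0$ large in terms of the prescribed seminorms, then $\mathcal U$, and then $\epsilon_i\to0$ rapidly in terms of the family, as in Borel's lemma. Then $r^{-1/2}(\tilde\psi-\psi_0)$ is a small smooth function of $(t,r,\theta)$. The error $e_0$ lies in every $\mathcal H_\nu$ and is small.

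\step{2} \emph{Cells.} Let $\rho_0$ be small. For $\rho=2^{-j}\rho_0$, $j\ge0$, and for points $t_0\in\Sigma$ spaced between $\rho/2$ and $\rho$ apart, put
\begin{align*}
W&=\{\rho/2<r<2\rho,\ |t-t_0|<\rho\},\\
W^*&=\{\rho/4<r<8\rho,\ |t-t_0|<4\rho\}.
\end{align*}
These rescale to fixed sets $W_1\subset W_1^*$. Add the outer cell $W_\infty=\{r>\rho_0\}\subset W_\infty^*=\{r>\rho_0/2\}$. Choose a partition of unity $\chi_W$ subordinate to the cells, uniformly smooth after rescaling.

By Lemma \ref{expansion} and compactness there is $m_0$ such that, at every $t_0$, the Taylor polynomial of $\psi_0$ of degree $m_0+\frac12$ in $(t-t_0,z)$ is nonzero. For small $\mathcal U$, the Taylor polynomials of $\tilde\psi$ stay uniformly away from zero. So on a rescaled cell
\[
\tilde\psi=P'+O(\rho^{m_0+3/2}),\qquad\|P'\|\ge c\rho^{m_0+1/2},
\]
where $P'$ lies in a fixed finite dimensional space. The rescaled Dirac operator is $D_0+O(\rho)$, so Step 1 gives $\|D_0P'\|\le C\rho\|P'\|$.

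Let $\mathcal P$ be the unit sphere, for the norm of $L^2(W_1^*)$, in the space of polynomial models of degree at most $m_0+\frac12$. Write the orthogonal projection of the rescaled $\tilde\psi$ onto that space as $\mu_WP_W$, with $\mu_W>0$ and $P_W\in\mathcal P$. We have shown that
\begin{equation}\label{cell}
\mu_W\ge c\rho^{m_0+1/2},\qquad\|\mu_W^{-1}\tilde\psi-P_W\|_{C^3(W_1^*)}\le C\rho .
\end{equation}

\step{3} \emph{Approximate inverses on a cell.} Fix a bump function $\beta\geq 0$ supported in $W_1^*\cap\{r>4\}$. For $P\in\mathcal P$ and $e\in H^2$ supported in $W_1$, define $q(e)\in\ImH$ by requiring $e-\beta Pq(e)$ to be $L^2$-orthogonal to $P\cdot\ImH$. Then $|q(e)|\le C\|e\|$ uniformly in $P$.

We claim that for each $\epsilon>0$ there are operators $\sS^\epsilon_P:e\mapsto(\gamma,\phi)\in H^3$, smooth in $P$, with values compactly supported in $W_1^*$, such that
\begin{equation}\label{local}
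\|\fL_P\sS_P^\epsilon e-e+\beta Pq(e)\|_{H^2}\le\epsilon\|e\|_{H^2}.
\end{equation}
Moreover, $\sS_P^\epsilon e=(0,Ge)+{}$an operator of finite rank with smooth values, for a fixed operator $G$.

To see this, solve $D_0^2u=e$ with Dirichlet conditions on a smooth domain containing $W_1^*$. Let $Ge$ be $D_0u$ times a cut-off function that is supported in $W_1^*$ and equals $1$ near $\overline{W_1}$. Then $D_0Ge=e+\mathsf Re$, where $\mathsf R:H^2\to H^2_0(W_1^*)$ is compact by interior regularity. Since $D_0Ge$ is orthogonal to $P\cdot\ImH$, so is $\mathsf Re+\beta Pq(e)$.

By Lemmas \ref{rigid} and \ref{cokernel} and the Hahn--Banach theorem, the compact operator $e\mapsto\mathsf Re+\beta Pq(e)$ takes values in the closure of $\fL_P(C_c^\infty(W_1^*))$ in $H^2_0$. It is therefore a norm limit of finite rank operators with values in $\fL_P(C^\infty_c(W_1^*))$. Subtracting a lift of one of these from $(0,G)$ gives \eqref{local}, with strict inequality, at $P$. The inequality persists near $P$, and a partition of unity on $\mathcal P$ proves the claim.

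The same argument applies on the outer cell, with $g_0$ and $\psi_0$ in place of the Euclidean metric and $P$. For this we take $\rho_0$ so small that $W_\infty$ contains a rigid point, and a bump function $\beta_\infty$ supported near that point.

\step{4} \emph{A global right inverse.} Choose an increasing sequence $C_i\ge i$ bounding $\sS_P^{1/i}$ and its first $i$ derivatives in $P$, with the finite rank part measured in $C^{i+3}$. On a cell of scale $\rho$, use the largest $i$ with $C_i\le\rho^{-1/2}$. Thus $i\to\infty$ as $\rho\to0$. If $\sS^{1/i}_{P_W}(\chi_We)=(\gamma,\phi)$, the contribution of the cell is $(\rho\mu_W^{-1}\gamma,\rho\phi)$, with $\gamma$ written in an orthonormal frame. Let $\sS'e$ be the sum of these contributions and that of the outer cell. Then
\[
\fL_{\tilde\psi}\sS'e=(1+\sK_1+\sK_2+\sK_3)e-\beta_\infty\psi_0q_\infty(e),\qquad q_\infty(e)\in\ImH ,
\]
where the three errors are as follows.
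\begin{itemize}
\item $\sK_1$ is the sum of the terms $-\beta P_Wq(\chi_We)$. Each moves data from $r<2\rho$ to $r>4\rho$. So the norm of $\sK_1$ on $\mathcal H_\nu$ is at most $C(2/3)^\nu$, with $C$ independent of $\rho_0$ and $\nu$.
\item $\sK_2$ is the sum of the remaining errors on the inner cells. By \eqref{cell} and \eqref{local}, the error on a cell has norm $O(1/i+\rho^{1/2})$, which tends to zero with $\rho$.
\item $\sK_3$ is the error on the outer cell. It can be made arbitrarily small by the choice of $\epsilon$ there and of $\mathcal U$.
\end{itemize}

Fix $\nu_0\ge2m_0+2$ with $C(2/3)^{\nu_0}\le\frac14$. Then choose $\rho_0$, the accuracy on the outer cell, and $\mathcal U$, in this order, so that $\sK=\sK_1+\sK_2+\sK_3$ has norm at most $\frac12$ on $\mathcal H_{\nu_0}$. All weights are comparable away from $\Sigma$, so for $\nu\ge\nu_0$,
\[
\|\sK e\|_\nu\le\tfrac12\|e\|_\nu+C_\nu\|e\|_{\nu_0}.
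\]
Hence the Neumann series for $(1+\sK)^{-1}$ converges on each $\mathcal H_\nu$, $\nu\ge\nu_0$.

Put $\sS=\sS'(1+\sK)^{-1}$. Then $\fL_{\tilde\psi}\sS e-e\in\beta_\infty\psi_0\cdot\ImH$. If $\sS e=(\gamma,\phi)$, then \eqref{cell} and the choice of $i$ give, on the rescaled balls and for every $j$,
\begin{equation}\label{Sbound}
\|\gamma\|_{C^j(B_p)}+\|\phi\|_{H^3(B_p)}\le C_{j,\nu}\,r(p)^{\nu-m_0}\|e\|_\nu .
\end{equation}
These constants do not depend on the member of $\mathcal U$.

\step{5} \emph{The nonlinear equation.} Write
\[
D_{g_0+\gamma}(\tilde\psi+\phi)=e_0+\fL_{\tilde\psi}(\gamma,\phi)+Q(\gamma,\phi),
\]
where $Q$ is at least quadratic. By \eqref{Sbound}, for $e$ near $0$ in $\mathcal H_{\nu_0}$,
\[
\|Q(\sS e)\|_{2\nu-2m_0-1}\le C_\nu\|e\|_\nu^2,
\]
with the corresponding Lipschitz bound. The contraction principle solves $e=-e_0-Q(\sS e)$ in $\mathcal H_{\nu_0}$. Since $2\nu-2m_0-1\ge\nu+1$, induction shows that $e$ lies in every $\mathcal H_\nu$ and is small.

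By \eqref{Sbound}, $g=g_0+\gamma$ is a smooth metric on $M$. It is close to $g_0$ and agrees with it to infinite order along $\Sigma$. The spinor $\psi=\tilde\psi+\phi$ is close to $\psi_0$ in $L^2_1$ and satisfies $D_g\psi=\beta_\infty\psi_0q$ for some $q\in\ImH$. By \eqref{kramers}, $\int\beta_\infty\langle\psi_0q,\psi q\rangle=0$, which forces $q=0$. So we have a point of $\cN$ with leading coefficient $a_y$.

It remains to check the dependence on $y$. By \eqref{cell}, each $y$-derivative of $P_W$ and $\mu_W^{-1}$ costs only a fixed power of $\rho$. The resolvent identity gives the same statement for $\sS$. The derivative of $e\mapsto Q(\sS e)$ at the solution has norm at most $\frac12$ on $\mathcal H_{\nu_0}$ and maps $\mathcal H_\nu$ to $\mathcal H_{\nu+1}$. So the linearized fixed point equation is invertible on each $\mathcal H_\nu$. Since $e$ vanishes to infinite order, difference quotients show that $e$, $\gamma$ and $\phi$ are smooth in $y$.

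The last assertion of the theorem holds because a generic curve in $\HH$ misses $0$. \qed

\section{Proof of the main theorem: Part I}
\subsection{Proof of Theorem \ref{main} a}
Take $N$ and $F$ from Proposition \ref{uniform}. For $x,x'\in\cN$ put $v=(\dot\zeta,\phi)=(\zeta'-\zeta,\psi'-\psi)$ and
\[
\epsilon=\|g-g'\|_{C^1}+|F(v)|,\qquad h=\|\dot\zeta\|_{H^2}.
\]
We have $\cF(g,\zeta,\psi)=0$ and $\|\cF(g,\zeta',\psi')\|\le C\epsilon$. Since $\cF$ is linear in $\psi$, Taylor's theorem gives
\[
\|d\cF_xv\|\le C\epsilon+Ch(h+\|\phi\|_{L^2_1}).
\]
For small $\cN$, inserting \eqref{u2} yields $\|d\cF_xv\|\le C(\epsilon+h^2)$. By \eqref{u1} and interpolation,
\[
\|\dot\zeta\|_{H^{-N}}\le C\epsilon+C\|\dot\zeta\|_{H^{-N}}\|\dot\zeta\|_{H^{N+4}} .
\]
Shrink $\cN$ so that the last term can be absorbed. Then $\|\dot\zeta\|_{H^{-N}}\le C\epsilon$. If also $\|\zeta\|_{H^k}\le1$ on $\cN$, interpolation gives $h\le C\epsilon^{(k-2)/(k+N)}$. For large $k$, this and \eqref{u2} prove \eqref{holder}.

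The estimate extends to $\overline{\cN}$. It shows that $(\pi,F)$ is injective on $\overline{\cN}$, and that a sequence in $\overline{\cN}$ converges whenever its image does. So $(\pi,F)$ is a homeomorphism onto a closed subset of $\cX\times\R^d$. The topology of this space is separable and is defined by Hilbert norms. The complement of a closed subset is therefore a countable union of balls for these norms. A rapidly convergent sum of bump functions on those balls is the required $f$. \qed

\subsection{Proof of Theorem \ref{generic}}
We use the following form of Yomdin's theorem \cite{Yo}. If $p$ is a polynomial of degree $j$ on $\R^n$, then $p(\{|y|\le\rho,\ |\nabla p|\le\delta\})$ is covered by $C(n,j)$ intervals of length $\rho\delta$.

\step{1} Let $x_0$ have no flat zero. By Lemmas \ref{rigid} and \ref{cokernel} there is $\gamma$ with $\int\langle\dot D_\gamma\psi_0,\psi_0\rangle\ne0$. Take $N$ and $F$ from Proposition \ref{uniform}, and put $k=2+(4N+8)(d+3)$. Shrink $\cN$ so that \eqref{holder} holds with $\alpha=\frac12$, $F$ is bounded, $\|\zeta\|_{H^k}\le1$, and $\int\langle\dot D_\gamma\psi,\psi\rangle$ stays away from zero. Then $\pi(\overline{\cN})$ is closed.

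By second countability, it suffices to show that $\pi(\overline{\cN})$ has empty interior. We show that it meets every compact segment $g_s=g_1+s\gamma$ in a null set. Let
\[
Z=\{(s,\zeta,\psi):(g_s,\zeta,\psi)\in\overline{\cN}\}\subset E=\R\times H^2\times L^2_1 .
\]
Consider the smooth function
\[
\mathcal A(s,\zeta,\psi)=\int\langle\cF(g_s,\zeta,\psi),\psi\rangle\,\Phi_\zeta^*\mathrm{vol}_{g_s}.
\]
By \eqref{lin}, \eqref{green} and continuity, $\mathcal A$ and its derivatives in $\zeta$ and $\psi$ vanish on $Z$. On the other hand, $\partial_s\mathcal A$ stays away from zero. So $\lambda=s-\mathcal A/\partial_s\mathcal A$ is smooth near $Z$, with
\begin{equation}\label{critical}
\lambda=s,\qquad d\lambda=0\qquad\text{on }Z .
\end{equation}

\step{2} Put $Y=(s,F)\in\R^{d+1}$ and $\mathcal G=(\cF,Y)$. For small $\rho$ let $\Lambda=\rho^{-1/(4N+8)}$. Let $E_\Lambda\subset E$ be the subspace in which $\zeta$ has frequencies at most $\Lambda$. Fix $x\in Z$. The estimates \eqref{u1} and \eqref{u2} hold at $x$ by continuity. So $d\mathcal G_x|_{E_\Lambda}$ has a left inverse $\mathsf L$ of norm at most $\mu=C\Lambda^{N+2}=C\rho^{-1/4}$.

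The map $\Theta(v)=\mathsf L(\mathcal G(x+v)-\mathcal G(x))$ on $E_\Lambda$ has $d\Theta(0)=1$, and its higher derivatives are $O(\mu)$. It is therefore uniformly bi-Lipschitz on a ball of radius $c/\mu$, and the $i$-th derivative of its inverse is $O(\mu^{i-1})$. For $|y|\le\rho$ put
\[
G(y)=x+\Theta^{-1}(\mathsf L(0,y)).
\]
Then $\|d^iG\|\le C_i\rho^{-i/2}$.

Suppose $x'\in Z$ and that $y'=Y(x')-Y(x)$ satisfies $|y'|\le\rho$. By \eqref{holder}, $\|x'-x\|_E\le C\rho^{1/2}$. The projection $v'$ of $x'-x$ to $E_\Lambda$ differs from $x'-x$ by $O(\Lambda^{2-k})$. Hence $\Theta(v')=\mathsf L(0,y')+O(\mu\Lambda^{2-k})$, and
\[
\|x'-G(y')\|_E\le C\mu\Lambda^{2-k}\le C\rho^{d+2}.
\]

\step{3} Let $p$ be the Taylor polynomial of $\lambda\circ G$ at $0$ of degree $2d+3$. By \eqref{critical} and Step 2,
\[
|p(y')-s(x')|\le C\rho^{d+2},\qquad|\nabla p(y')|\le C\rho^{d+1}.
\]
By Yomdin's theorem, the values $s(x')$ lie in a set of measure at most $C\rho^{d+2}$. The bounded set $Y(Z)$ is covered by $C\rho^{-d-1}$ balls of radius $\rho$ with centers in $Y(Z)$. So $s(Z)$ has measure at most $C\rho$. Now let $\rho\to0$. \qed

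\section{Proof of the main theorem: Part II}
We use the nondegenerate theory in the following form.

\begin{theorem}[He--Parker--Walpuski {\cite[Section 1]{HPW}}]\label{hpw}
Let $\mathbf{Dir}$ be the space of Dirac bundle structures on a Euclidean vector bundle of rank $4$ over $M$. The nondegenerate $\mathbb Z/2$-harmonic spinors for all these structures form a tame Fr\'echet submanifold of the bundle of spinors over the space of Dirac structures and branching data. Its projection to $\mathbf{Dir}$ is uniformly Fredholm of index $0$. If $Y$ is a finite dimensional manifold and $\Gamma:Y\to\mathbf{Dir}$ is smooth, then near the points where $\Gamma$ is transverse to this projection, the fibre product is a smooth manifold of dimension $\dim Y$.
\end{theorem}

In \cite{HPW} spinors are taken up to scale, which lowers the index and the dimension by one.

\begin{proof}[Proof of Theorem \ref{main} b]
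Suppose that $a_0$ has a flat zero at $t_0$ and that $F:\cN\to\R^d$ is a finite dimensional reduction, with $\cN$ open. We may shrink $\cN$ freely. Choose $n$ with $2n>d$.

\step{1} \emph{A family of nondegenerate solutions.} Let $\mathcal U$ be an open set as in Theorem \ref{flex}. Since the zero is flat, cutting $a_0$ off on a shrinking interval about $t_0$ gives functions that converge to $a_0$ in $C^\infty$. So there is $a_1\in\mathcal U$ that vanishes on an interval $I$. Take $h_y$, $y\in K=(S^2)^n$, from Section \ref{loops} for this interval. Choose a nowhere vanishing $a_*$ close to $a_1$, and put $a_y=h_ya_*$. Since
\[
a_y-a_1=h_y(a_*-a_1),
\]
we can arrange that $a_y\in\mathcal U$ for all $y$. Theorem \ref{flex} gives nondegenerate solutions $x_y=(g_y,\Sigma_0,\mathcal I_0,\psi_y)\in\cN$ with these leading coefficients.

\step{2} \emph{The index bundle.} Define $L_y:H^{1/2}(\Sigma_0;\C)\oplus L^2_1\to L^2$ by
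\[
L_y(\eta,\phi)=D_{g_y}(\sE(\eta a_y)+\phi).
\]
The metrics $g_y$ agree with $g_0$ to infinite order along $\Sigma_0$, so we can use the same $\sE$ for all of them. By \eqref{ext}, $D\sE(1-\Pi)$ is compact on $H^{1/2}$. Hence
\[
L_y=\mathbf D_{g_y}\circ(\mathcal T_{a_y}\oplus1)+\text{a compact operator}.
\]
The Fredholm family $\mathbf D_{g_y}$ of Lemma \ref{aps} is homotopic to a constant family, by moving $g_y$ linearly to $g_0$. So Lemma \ref{index} shows that $L_y$ is Fredholm and
\begin{equation}\label{sw}
w(\operatorname{ind}L)=\prod_{j=1}^n(1+\varpi_j).
\end{equation}
Moreover, $\langle\qj\eta a,\eta'a\rangle=0$ for $\eta,\eta'\in\C$. By \eqref{green}, the map $(\eta,\phi)\mapsto\sE(\eta a_y)+\phi$ injects the kernel of $L_y$ into the orthogonal complement of its range. So $L_y$ has index at most $0$.

\step{3} \emph{A finite dimensional manifold of solutions.} An $\ImH$-valued 1-form $B$ changes the spin connection to $\nabla\psi+\psi B$, which is again a Dirac bundle structure. It adds the term $B\cdot\psi=\sum_je_j\cdot\psi B(e_j)$ to $D\psi$, where $e_j$ is an orthonormal frame. At a point where $\psi\ne0$ this term can take any value. Choose $B_1,B_2,B_3$ so that the matrix
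\begin{equation}\label{matrix}
\Big(\int\langle B_i\cdot\psi,\psi\qq_l\rangle\Big)_{i,l}
\end{equation}
is invertible at $x_0$. We may assume that it is invertible throughout $\cN$.

By Lemmas \ref{rigid} and \ref{cokernel}, the range of $L_y$, the sections $\dot D_\gamma\psi_y$ and the sections $B_i\cdot\psi_y$ together span $L^2$. As $K$ is compact, it is enough to take $\gamma$ in a finite dimensional space $V$, and we may assume $\dim V\ge n$. Let $Y$ be the product of $K$ with a small ball in $V\times\R^3$, and put
\[
\Gamma(y,\gamma,b)=\Big(g_y+\gamma,\ \sum b_iB_i\Big).
\]
At $(y,0,0)$, let $\tilde L_y$ be the sum of $L_y$ and the derivative of the equation along $TY$. It is surjective, so Step 2 gives $\dim\ker\tilde L_y\le\dim Y$.

Consider the pairs consisting of a vector tangent to $Y$ and a vector tangent to the manifold of Theorem \ref{hpw} at $x_y$, with the same image in $T\mathbf{Dir}$. They form a space of dimension at least $\dim Y$, with equality exactly when $\Gamma$ is transverse there. By \eqref{lin}, this space injects into $\ker\tilde L_y$. So $\Gamma$ is transverse and the injection is an isomorphism.

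Thus, near the copy of $K$ given by the $x_y$, the fibre product is a manifold $X$ of dimension $m=\dim Y$, and
\[
[TX|_K]=[\ker\tilde L]=[TY|_K]+\operatorname{ind}L\quad\text{in }KO(K).
\]
The bundle $TY$ is stably trivial. So by \eqref{sw}, the dual Stiefel--Whitney class
\begin{equation}\label{dual}
\bar w_{2n}(TX|_K)=\varpi_1\cdots\varpi_n
\end{equation}
is nonzero.

A point of $X$ satisfies $D_g\psi+\sum b_iB_i\cdot\psi=0$. Pair this equation with $\psi\qq_l$. By \eqref{kramers} and the invertibility of \eqref{matrix}, we get $b=0$. After shrinking $X$, all of its solutions therefore belong to $\cN$.

\step{4} \emph{The contradiction.} Since $S^2\times\R$ is an open subset of $\R^3$, we can regard $Y$ as an open subset of $\R^m$. The projection to $Y$ and the map $F$ give a continuous injection $\iota:X\to\R^{m+d}$. Choose a metric on $X$. For small $\delta>0$, the map
\[
v\longmapsto\iota(\exp\delta v)-\iota(\exp(-\delta v))
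\]
on the unit sphere bundle of $TX|_K$ is odd and nowhere zero. It induces a map from the projective bundle of $TX|_K$ to $\R P^{m+d-1}$, which pulls the generator back to the tautological class $\varpi\in H^1(\,\cdot\,;\mathbb Z/2)$. Hence $\varpi^{m+d}=0$.

Integration over the fibre sends $\varpi^{m-1+j}$ to $\bar w_j(TX|_K)$. So $\bar w_j(TX|_K)=0$ for all $j>d$. Since $2n>d$, this contradicts \eqref{dual}.
\end{proof}

\end{document}
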